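\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}\newcommand{\D}{\mathcal D}\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Validity of the viscous Whitham equations\\ for arbitrary initial data\\
{\large -- Wave number selection in a Ginzburg-Landau system with a conservation law --}}
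\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximation theorems for Whitham's modulation equations start from a solution that is already a slowly modulated wave train. We remove this assumption for a Ginzburg-Landau system with a conservation law which is variational up to weak convective terms. The system is posed on a ring of length $L\to\infty$, the initial data only have bounded mean energy, and a noise is added that may be as weak as $\exp(-L^{1/4})$. We prove that at almost every macroscopic time the solution is everywhere close to a state in the closed Eckhaus-stable region. It follows the viscous Whitham equations on an open set of times, and at almost every other time it touches the stability boundary. For the weakly complex Ginzburg-Landau equation we obtain validity for all positive times whenever the initial energy density lies below that of the marginal wave train, even if the data have a positive density of defects. The proof combines an entropy estimate, a coupling argument for the escape from unstable states, a Liouville theorem, and a differential inequality for the dissipation.
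\end{abstract}

\section{Introduction}

Modulation theory replaces a pattern-forming system by a few equations for slowly varying quantities, such as the local wave number. For periodic wave trains these are the phase diffusion equation and Whitham's modulation equations (WMEs), cf.~\cite{Wh74}. Error estimates are known for Ginzburg-Landau equations~\cite{MS04a,MS04b}, reaction-diffusion systems~\cite{DSSS09}, and the NLS equation~\cite{DS09,BKZ21}. The same models describe the mixing of stable patterns~\cite{BK92,GM98} and the decay of small perturbations~\cite{JNRZ14}. For a dissipative system with a conservation law, Haas, de Rijk and Schneider~\cite{HRS21} justified the WMEs for small analytic modulations on a part of their interval of existence.

In all of these results the solution is close to a modulated wave train from the start. In applications the theory is used for much more. One expects that a large system, however it is started, organizes itself into stable wave trains, and that these then obey the modulation equations. There are two obstacles to a proof. The amplitude vanishes at phase slips~\cite{EGW95}, where the wave number is neither defined nor conserved. Moreover, there is a continuum of unstable equilibria near which a solution may stay. The closest result for general data that we know is due to Gallay and Slijep\v{c}evi\'c~\cite{GS01,GS15}. They show that solutions to extended gradient systems spend most of their time locally near the set of all equilibria. This leaves open which equilibria occur and how they evolve.

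In this paper we address both questions for the generalized Ginzburg-Landau (gGL) system
\begin{equation}\label{ggl}
\begin{split}
\partial_tA&=(1+i\eps\alpha)\partial_x^2A+A-(1+i\eps\beta)|A|^2A+(\gamma_r+i\eps\gamma_i)AB,\\
\partial_tB&=a\,\partial_x^2(B-\kappa|A|^2)+\eps\,\partial_x(cB+d|A|^2),
\end{split}
\end{equation}
with $A(x,t)\in\C$ and $B(x,t)\in\R$, on a ring of length $L=1/\eps$. The coefficients are real and independent of $\eps$. We assume
\begin{equation}\label{coef}
a>0,\qquad \gamma_r=s\kappa\ \text{ for some } s>0,\qquad g:=1-\gamma_r\kappa>0 .
\end{equation}

\subsection{Pattern-forming systems with a conservation law}

For $\alpha=\beta=\gamma_i=c=d=0$ the equations~\eqref{ggl} do not contain $\eps$. They form the amplitude system of Matthews and Cox~\cite{MC00} for a Turing instability with a conservation law and a reflection symmetry. The stability of its rolls is studied in~\cite{Su16,HRS22}. The second condition in~\eqref{coef} makes this system a gradient flow, and the third is the condition for strictly stable rolls to exist.

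The terms of order $\eps$ break the reflection symmetry and the gradient structure. Their size is such that transport and diffusion act on the same time scale. For $\kappa=\gamma_r=0$ we obtain the system of~\cite{HRS21} with weak convective coefficients. If also $\gamma_i=0$, the first equation is the complex Ginzburg-Landau equation, in the scaling studied formally and numerically in~\cite{LKK26}.

\subsection{Wave trains and the Busse balloon}

On the line,~\eqref{ggl} has the solutions
\[
(A,B)=\big(\rho\,\mathrm e^{ikx+i\eps(-\alpha k^2-\beta\rho^2+\gamma_ib)t},\,b\big),\qquad
\rho=\rho(k,b):=(1+\gamma_rb-k^2)_+^{1/2}.
\]
The closed stability region of the gradient part, or Busse balloon, is
\[
\K=\{(k,b)\in\R^2:\ (2+g)k^2\le g(1+\gamma_rb)_+\}.
\]
Its interior is $\K^\circ=\{2k^2<g\rho^2\}$. Its boundary consists of the marginal wave trains and of the stable states without pattern, for which $k=\rho=0$. For $\gamma_r=0$ we recover the Eckhaus band $3k^2\le1$. The energy density
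\[
e=|A_x|^2+\frac1{2g}(g|A|^2-1)^2+\frac s2(B-\kappa|A|^2)^2
\]
takes on these solutions the value
\begin{equation}\label{estar}
e_*(k,b)=\frac1{2g}+\frac s2b^2-\frac12\rho^4 .
\end{equation}

\subsection{Formal derivation of the WMEs}

Let $X=\eps x$ and $T=\eps^2t$. We insert $A=\rho(X,T)\mathrm e^{i\phi(X,T)/\eps}$ and $B=b(X,T)$ into~\eqref{ggl} and set $k=\partial_X\phi$. To leading order the equation for the modulus gives $\rho=\rho(k,b)$. The equations for the phase and for $B$ give the viscous WMEs
\begin{equation}\label{wme}
\begin{split}
\partial_Tk&=\partial_X\big(-\alpha k^2-\beta\rho^2+\gamma_ib\big)+\partial_X\big(\rho^{-2}\partial_X(k\rho^2)\big),\\
\partial_Tb&=\partial_X\big(cb+d\rho^2\big)+a\,\partial_X^2(b-\kappa\rho^2).
\end{split}
\end{equation}
The first-order part is the Whitham system of~\cite{HRS21}. Since
\begin{equation}\label{grad}
\nabla e_*=\big(2k\rho^2,\ s(b-\kappa\rho^2)\big),
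\end{equation}
the diffusion matrix is $\operatorname{diag}(1/(2\rho^2),a/s)\nabla^2e_*$. The Hessian $\nabla^2e_*$ is positive definite on $\K^\circ$, with determinant $2s(g\rho^2-2k^2)$. So~\eqref{wme} is parabolic in $\K^\circ$ and degenerates on its boundary.

\subsection{The functional analytic set-up}

We take $L\in\N$ and write $\T_L=\R/L\mathbb Z$ and $\T=\T_1$. A function of $x\in\T_L$ is also regarded as a function of $X\in\T$. Thus $f_X=\eps^{-1}f_x$, and the mean value is $\av f=\eps\int_{\T_L}f\,dx=\int_\T f\,dX$.

The mean $\bar B=\av B$ is conserved, and we write $B=\bar B+\Phi_x$. For the \emph{state} $U=(A,\Phi)$ system~\eqref{ggl} is a semilinear parabolic equation $\partial_tU=\cX(U)$, see~\eqref{sys}. For $W=(w,\chi)$ we use the norms
\[
\|W\|^2=\int_{\T_L}\Big(|w|^2+\frac s{2a}\chi^2\Big)dx,\qquad \|W\|_{H^j}=\|(1-\partial_x^2)^{j/2}W\|,
\]
and the associated real inner product. For scalar functions $\|\cdot\|$ is the norm of $L^2(\T_L)$. Norms in the slow variable are marked by $\T$.

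Our only assumption on the initial data $U(0)\in H^1$, which may depend on $\eps$ in any way, is
\begin{equation}\label{data}
\av{|A_x|^2+|A|^4+B^2}\big|_{t=0}\le M
\end{equation}
for some $M$ independent of $\eps$. At the times $n=1,2,\dots$ the state receives a random kick,
\begin{equation}\label{noise}
U(n)=U(n-)+\sigma\xi_n,\qquad \exp(-\eps^{-1/4})\le\sigma\le\eps^4 .
\end{equation}
Here the $\xi_n$ are independent centered Gaussian fields with covariance $(1-\partial_x^2)^{-3}$. They lie in $H^2$ almost surely, and the kicks conserve $\bar B$. The noises for different $L$ may be coupled arbitrarily.

A \emph{strong solution} to~\eqref{wme} on an open set of times is a $\K^\circ$-valued distributional solution in $L^\infty_{loc}(H^1(\T))\cap H^1_{loc}(L^2(\T))$. We measure the distance to a modulated wave train by
\[
\Delta[k,b]=\sup_{X\in\T}\Big(|A_x-ikA|+\big||A|-\rho(k,b)\big|+|B-b|\Big).
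\]
We write $\Delta^\pm[k,b]$ if the first term is replaced by $\min_\pm|A_x\pm ikA|$.

\subsection{Main results and some remarks}

\begin{theorem}\label{main}
Assume~\eqref{coef},~\eqref{data} and~\eqref{noise}. Then, almost surely, every sequence $\eps\to0$ has a subsequence for which there are an open set $\cR\subset(0,\infty)$ and a measurable map $(k,b):\T\times(0,\infty)\to\K$, continuous in $X$, with the following properties.
\begin{enumerate}
\item[(i)] On every bounded interval of times $T$ we have $\Delta^\pm[k,b]\to0$ in measure. The second equation in~\eqref{wme} holds on $\T\times(0,\infty)$ in the sense of distributions.
\item[(ii)] On $\cR$ the map $(k,b)$ is a strong solution to the WMEs~\eqref{wme}, and $\Delta[k,b]\to0$ uniformly on compact subsets of $\cR$. In particular, such a subset contains no phase slip for small $\eps$.
\item[(iii)] A component of $\cR$ ends only when this solution breaks down: near a finite right endpoint, $(k,b)$ is unbounded in $H^1(\T)$ or leaves every compact subset of $\K^\circ$.
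\item[(iv)] For almost every $T\notin\cR$ there is an $X\in\T$ with $(k,b)(X,T)\in\partial\K$.
\end{enumerate}
\end{theorem}

Thus the solution is confined to the Busse balloon, and up to a null set the WMEs can fail only at times at which it touches the boundary. The next two theorems locate $\cR$ for the limits constructed in Theorem~\ref{main}. In the first, $5/18$ is the value of $|A_x|^2+\frac12(1-|A|^2)^2$ on the marginal wave train.

\begin{theorem}\label{sub}
Let $\kappa=\gamma_r=0$. Suppose that there is an $e_0\in(0,5/18)$ such that
\begin{equation}\label{subdata}
\limsup_{\eps\to0}\big\langle\theta\,\big(|A_x|^2+\tfrac12(1-|A|^2)^2\big)\big\rangle\big|_{t=0}\le e_0\av\theta
\quad\text{for all }0\le\theta\in C(\T).
\end{equation}
Then $\cR$ has a component $(0,T_1)$, where $T_1>0$ is bounded below in terms of $M$, $e_0$ and the coefficients. If $T_1<\infty$, then $\limsup_{T\uparrow T_1}\max_X3k^2=1$. If $\gamma_i=0$, then $\cR=(0,\infty)$.
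\end{theorem}

Condition~\eqref{subdata} only involves averages over macroscopic intervals. It allows data whose number of zeros is proportional to $L$.

\begin{theorem}\label{late}
Let $\alpha=\beta=\gamma_i=c=d=0$, let $\bar b=\av b$, and let $e_{mar}=\max\{e_*(k,\bar b):(k,\bar b)\in\K\}$. Off a null set of times, $\av{e_*(k,b)}$ is nonincreasing, and its limit as $T\to\infty$ satisfies $E_\infty\le e_{mar}$. Unless $E_\infty=e_{mar}$, the set $\cR$ contains an interval $(T_*,\infty)$. In particular, it does so if $\limsup_{\eps\to0}\av e|_{t=0}<e_{mar}$.
\end{theorem}

The proof rests on the following observation. An energy of order $L$ is dissipated during a time of order $L^2$, so at most times the whole ring is almost at rest. Because of the noise it cannot rest at a state with an unstable direction. A Liouville theorem then shows that it is everywhere close to a state in $\K$. If it is strictly stable, the dissipation stays bounded for a macroscopic time. The passage through local equilibrium is modeled on the theory of hydrodynamic limits~\cite{GPV88}, and the set $\cR$ on Leray's epochs of regularity~\cite{Le34}.

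\begin{remark}
The noise cannot be dropped. For $\sigma=0$ the wave trains with $(k,b)\notin\K$ are exact solutions and violate~(i).
\end{remark}

\begin{remark}
With a conservation law $\cR\ne(0,\infty)$ can occur even for smooth stable data. In Theorem~\ref{sub} take $\alpha=\beta=c=d=0$, $\gamma_i=1$, $A(0)=1$ and $B(0)=\lambda\sin2\pi X$. Then $b=\lambda\mathrm e^{-4\pi^2aT}\sin2\pi X$. If the first equation in~\eqref{wme} held on $(0,1)$, then $3k^2\le1$ would give
\[
\frac d{dT}\av{k\cos2\pi X}=\pi\lambda\,\mathrm e^{-4\pi^2aT}+\mathcal O(1)
\]
uniformly in $\lambda$. For large $\lambda$ this contradicts $3k^2\le1$. So the conserved mode forces the conservation of waves to fail.
\end{remark}

\begin{remark}
For data that are regular in the sense of Section~\ref{secpers}, uniformly in $\eps$, the convergence in~(ii) is uniform down to $T=0$. So Theorem~\ref{main} contains an approximation result of the usual kind, without smallness or analyticity and on the full interval of existence.
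\end{remark}

\begin{remark}
We state what is not proved. Convective coefficients of order one, as in~\cite{HRS21}, are not covered, nor is the case $\kappa=0\neq\gamma_r$. We obtain no rate of convergence, and we do not determine which profile emerges from a period of phase slips. Outside $\cR$ it is natural to conjecture an obstacle problem, in which the equation for $k$ has a source supported on $\{(k,b)\in\partial\K\}$. A proof would have to exclude fronts of phase slips that invade a strictly stable wave train, which we have not been able to do.
\end{remark}

Section~\ref{secapr} contains the a priori estimates. In Section~\ref{secloc} we establish local equilibrium, and in Section~\ref{secpers} the persistence of strictly stable states. The theorems are proved in Section~\ref{secfin}.
\medskip

{\bf Notation.} Constants $C$ and $c_0>0$ are independent of $\eps$. They may depend on the coefficients and on the parameters $M$, $T_0$, $K$ of the statement at hand. Throughout, $\eps$ is sufficiently small in terms of the same quantities.

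\section{A priori estimates}\label{secapr}

\subsection{The structure of the problem}

We introduce
\begin{gather*}
m=B-\kappa|A|^2,\qquad F=A_{xx}+(1+\gamma_rm-g|A|^2)A,\qquad J=\Im(\bar AA_x),\\
\omega=-\alpha(1+\gamma_rm-g|A|^2)-\beta|A|^2+\gamma_iB,\qquad q=cB+d|A|^2 .
\end{gather*}
Then $J_x=\Im(\bar AF)$, and~\eqref{ggl} becomes
\begin{equation}\label{sys}
\partial_tU=\cX(U):=(F,\ am_x)+\eps\,(i\alpha F+i\omega A,\ q).
\end{equation}
The principal part is $\operatorname{diag}(1+i\eps\alpha,a)\partial_x^2$, and the rest is a polynomial map from $H^1$ to $L^2$. By the standard theory~\cite{He81}, solutions exist as long as they are bounded in $H^1$. They are smooth between the kicks, and continuous in $H^2$ up to the initial time if they start in $H^2$.

Using $\gamma_r=s\kappa$ we find, between the kicks,
\begin{equation}\label{locen}
\partial_te=\partial_x\big(2\Re(\bar A_xA_t)+sm\Phi_t\big)-2|F|^2-as\,m_x^2-2\eps\omega J_x-\eps s\,qm_x .
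\end{equation}
We define the mean energy and two measures of the dissipation by
\[
\E=\av e,\qquad \D=\eps^{-2}\av{2|F|^2+as\,m_x^2}=2\eps^{-1}\|(F,am_x)\|^2,\qquad y=\eps^{-1}\|\cX(U)\|^2 .
\]
Integration of~\eqref{locen} gives
\begin{equation}\label{enid}
\frac{d\E}{dT}+\D=-2\av{\omega J_X}-s\av{qm_X}.
\end{equation}

\subsection{The energy inequalities}

\begin{lemma}\label{lemen}
With $C$ depending only on the coefficients, every state in $H^2$ satisfies
\begin{equation}\label{six}
\av{|A|^6+\omega^2|A|^2+q^2}\le C\big(1+\E^{3/2}+\E\D^{1/2}+\eps^2\D\big),
\end{equation}
and between the kicks
\begin{equation}\label{enineq}
\frac{d\E}{dT}+\frac12\D\le C(1+\E)^2 .
\end{equation}
If $\E\le K$, then $(1+y)/(1+\D)$ is bounded above and below by positive constants depending on $K$.
\end{lemma}

\begin{proof}
Since $\omega$ and $q$ are affine in $m$ and $|A|^2$, we have $\omega^2|A|^2+q^2\le C(1+|A|^6+|m|^3)$. We test the definition of $F$ with $|A|^2A$. The second derivative contributes a nonpositive term, so $\av{|A|^6}\le C\av{1+|m|^3+|F|^2}$. Moreover,
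\[
\av{|m|^3}\le\av{m^2}\sup|m|\le C\E(\E^{1/2}+\D^{1/2}).
\]
This proves~\eqref{six}. The right-hand side of~\eqref{enid} is at most $\D/4+C\av{\omega^2|A|^2+q^2}$, which gives~\eqref{enineq}. Finally,~\eqref{sys} yields $|y^{1/2}-(\D/2)^{1/2}|^2\le C\av{|F|^2+\omega^2|A|^2+q^2}$, and the last claim follows from~\eqref{six}.
\end{proof}

Let $\Omega_\eps$ be the event that $\|\xi_n\|_{H^2}\le L$ for all $n\le L^3$. The expectation of $\|\xi_n\|_{H^2}^2$ is $\mathcal O(L)$, so by the Gaussian tail bound $\Omega_\eps$ fails with probability at most $CL^3\mathrm e^{-c_0L}$. Almost surely, $\Omega_\eps$ therefore occurs for all small $\eps$. On $\Omega_\eps$ all kicks up to $T=L$ have size at most $\eps^3$ in $H^2$, and hence at most $C\eps^3$ in $W^{1,\infty}$.

\begin{lemma}\label{lemglob}
The solutions are global. For every $T_0>0$ we have on $\Omega_\eps$
\[
\sup_{T\le T_0}\E+\int_0^{T_0}(\D+y)\,dT\le C .
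\]
\end{lemma}

\begin{proof}
Let $\tilde\Phi=\Phi-\av\Phi$ and $\cN=\eps^2\av{\frac s{2a}\tilde\Phi^2+\frac12|A|^2}$. By~\eqref{data} and Poincar\'e's inequality, $\bar B$, $\E(0)$ and $\cN(0)$ are bounded. In the derivative of $\cN$ the terms $\pm\gamma_rm|A|^2$ cancel, and we obtain
\[
\frac{d\cN}{dT}=-\av{|A_x|^2+g|A|^4-|A|^2+sm^2-s\bar Bm}+\frac sa\av{\eps\tilde\Phi q}\le-\frac12\E+C(1+\cN).
\]
This bounds $\int\E\,dT$, and then~\eqref{enineq} bounds $\log(1+\E)$. In particular, there is no blow-up between two kicks.

On $\Omega_\eps$ a kick changes $e$ pointwise by at most $C\eps^3(1+e)$, and $\cN$ by at most $C\eps^3(1+\cN)$. There are at most $T_0\eps^{-2}$ kicks. Hence the same two inequalities bound $\E$ on $[0,T_0]$ uniformly in $\eps$. The integral bound follows from Lemma~\ref{lemen}.
\end{proof}

\subsection{States with bounded dissipation}

For $K\in\N$ we call a state \emph{$K$-bounded} if $\E+\D\le K$.

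\begin{lemma}\label{lembd}
A $K$-bounded state satisfies $\|F\|^2+\|m_x\|^2+\|\cX(U)\|^2\le C\eps$ and
\[
\sup_x\big(|A|+|A_x|+|B|\big)+\sup_{x_0}\|A\|_{H^2(x_0,x_0+1)}+\|(J,m)\|_{H^1(\T)}\le C .
\]
\end{lemma}

\begin{proof}
The first estimate and the bound on $m$ follow from the definitions and Lemma~\ref{lemen}. In particular, $m$ is bounded. We extend periodically to $\R$ and test the definition of $F$ with $\theta A$, where $\theta=\mathrm e^{-|x-x_0|}$. Young's inequality gives
\[
\int_\R\theta(|A_x|^2+|A|^4)\,dx\le C+C\int_\R\theta|F|^2dx\le C .
\]
So $A$ is bounded, and the definition of $F$ gives the local $H^2$-bound. The remaining bounds follow, using $|J_X|\le\eps^{-1}|A||F|$.
\end{proof}

\section{Local equilibrium}\label{secloc}

\subsection{The linear problem}

The vector field $(F,am_x)$ is the negative gradient of $\frac12\int e\,dx$. Its linearization at a state $U$ is $-\mathcal H$, where $\mathcal H$ is self-adjoint with domain $H^2$. For $W=(w,\chi)$ and $p=\Re(\bar Aw)$ the quadratic form of $\mathcal H$ is
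\begin{equation}\label{Q}
Q(W)=\int\Big(|w_x|^2-(1+\gamma_rm-g|A|^2)|w|^2+2gp^2+\frac s2(\chi_x-2\kappa p)^2\Big)dx .
\end{equation}
At a $K$-bounded state the coefficients of $\mathcal H$ are bounded, so that
\begin{equation}\label{ell}
Q(W)\ge-C\|W\|^2,\qquad \|W\|_{H^2}\le C(\|\mathcal HW\|+\|W\|).
\end{equation}
We call a state \emph{$K$-unstable} if $Q(W)<-K^{-1}\|W\|_{H^3}^2$ for some $W\in H^3$.

Suppose that $A$ has no zeros, and write $w=Av$ with $v=r+i\varphi$. Then $p=|A|^2r$ and
\[
|w_x|^2=|A|^2|v_x|^2+|A_x|^2|v|^2+\tfrac12(|A|^2)_x(|v|^2)_x+2J(r\varphi_x-\varphi r_x).
\]
Integration by parts leads to
\begin{equation}\label{Qpol}
\begin{split}
Q(W)={}&\int\Big(|A|^2|v_x|^2+4Jr\varphi_x+2g|A|^4r^2+\frac s2(\chi_x-2\kappa p)^2\Big)dx\\
&+\int\Big(2\Im(\bar AF)\,r\varphi-\Re(\bar AF)|v|^2\Big)dx .
\end{split}
\end{equation}

\subsection{Stable equilibria on the line}

The instability of equilibria with periodic or homoclinic modulus is classical, cf.~\cite{LA67,DGJ95}, and~\cite{PSZ13} treats related systems with a conservation law. We need the statement for all bounded solutions and include a proof.

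\begin{lemma}\label{liou}
Let $\mu\in\R$, and let $A$ be a bounded solution to $A''+(\mu-g|A|^2)A=0$ on $\R$. Suppose that
\begin{equation}\label{stab}
\int_\R\Big(|w'|^2-(\mu-g|A|^2)|w|^2+2g(\Re\bar Aw)^2\Big)dx\ge0\quad\text{for all }w\in C_c^\infty(\R,\C).
\end{equation}
Then either $A=0$ and $\mu\le0$, or $A=\rho\,\mathrm e^{i(kx+\phi_0)}$ with $\rho>0$, $\mu=g\rho^2+k^2$ and $2k^2\le g\rho^2$.
\end{lemma}

\begin{proof}
We use the following fact, cf.~\cite{BCN97}. If $V$ is continuous and $-\partial_x^2+V$ is nonnegative, then a bounded real solution $u\not\equiv0$ to $u''=Vu$ has no zeros. Indeed, let $\theta_R=\theta(\cdot/R)$ be a standard cut-off. The quadratic form at $\theta_Ru_+$ equals $\int u_+^2(\theta_R')^2dx=\mathcal O(1/R)$. By the Cauchy-Schwarz inequality for the form, $u_+$ is again a solution. So $u_+$ is positive or vanishes identically, and the same holds for $u_-$.

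For $A=0$ condition~\eqref{stab} means $\mu\le0$. Let $A\not\equiv0$. If $A$ had a zero, it would be a constant multiple of a real function, and we could assume it to be real. Imaginary $w$ in~\eqref{stab} would show that $-\partial_x^2-\mu+gA^2$ is nonnegative, contradicting the above fact.

Hence $\rho=|A|>0$. The current $J$ is constant, and
\[
\rho''+h(\rho)=0,\qquad h(\rho)=\mu\rho-g\rho^3-J^2\rho^{-3}.
\]
We use~\eqref{Qpol} with $F=0$ and without the $\chi$-term. Derivatives of test functions are dense in $L^2(\R)$. So we can let $\varphi'\to-2kr$ in $L^2(\R)$, where $k=J/\rho^2$, and obtain
\begin{equation}\label{red}
\int_\R\rho^2\big(r'^2+(2g\rho^2-4k^2)r^2\big)dx\ge0\quad\text{for all }r\in C_c^\infty(\R).
\end{equation}
In the variable $\rho r$ this says that $-\partial_x^2-h'(\rho)$ is nonnegative. This operator annihilates the bounded function $\rho'$. So $\rho$ is constant or strictly monotone.

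In the second case the limits $\rho_\pm$ are distinct zeros of $h$, and $\int_{\rho_-}^{\rho_+}h=0$. They are positive if $J\neq0$, because $|J|\le\rho|A'|$. But $h$ has at most two zeros in $[0,\infty)$ if $J=0$, and at most two in $(0,\infty)$ if $J\ne0$. So it has one sign between $\rho_-$ and $\rho_+$, a contradiction. Thus $\rho$ and $k$ are constant, and~\eqref{red} gives $2k^2\le g\rho^2$.
\end{proof}

We note that the continuous map
\begin{equation}\label{inj}
\K\ni(k,b)\mapsto(J,m)=(k\rho^2,\ b-\kappa\rho^2)
\end{equation}
is injective. Indeed, put $\mu=1+\gamma_rm$. If $\mu\le0$, then $k=\rho=0$. Otherwise $g\rho^2=\mu-k^2$ and $3k^2\le\mu$, and $k(\mu-k^2)$ is strictly increasing on this range.

\begin{corollary}\label{corprof}
Consider a sequence of $K$-bounded states with $\eps\to0$. Suppose that for each $K'$ only finitely many of them are $K'$-unstable. Then $\Delta[k,b]\to0$ along a subsequence, for some $(k,b)\in C(\T,\K)$. Moreover, $e\to e_*(k,b)$ uniformly, and $(J,m)\to(k\rho^2,b-\kappa\rho^2)$ weakly in $H^1(\T)$.
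\end{corollary}

\begin{proof}
By Lemma~\ref{lembd} we may assume that $(J,m)\to(J_\infty,m_\infty)$ uniformly and weakly in $H^1(\T)$. Take points $x_\eps$ with $\eps x_\eps\to X$. The functions $A(x_\eps+\cdot)$ are precompact in $C^1_{loc}(\R)$. Every limit $A_\infty$ is a bounded solution to the equation in Lemma~\ref{liou} with $\mu=1+\gamma_rm_\infty(X)$, and it has current $J_\infty(X)$.

We insert translates of fixed test functions $(w,\chi)$ into~\eqref{Q}. By assumption the limit is nonnegative. Letting $\chi'\to2\kappa\Re(\bar A_\infty w)$ in $L^2(\R)$ gives~\eqref{stab}. By Lemma~\ref{liou}, $A_\infty$ and $b=m_\infty(X)+\kappa|A_\infty|^2$ correspond to a point $(k,b)\in\K$. This point is the preimage of $(J_\infty,m_\infty)(X)$ under~\eqref{inj}. So it depends only on $X$, and it does so continuously because it stays in a compact set. Since the $x_\eps$ were arbitrary, the convergence is uniform.
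\end{proof}

\subsection{Escape from unstable states}

We set $\tau=\eps^{-3/10}$ and $\eta=\eps^{1/6}$, so that $\eta^2\tau\to0$ and $\log(1/\sigma)=o(\tau)$. We say that the solution \emph{rests} at time $t_0$ if
\[
\|U(t)-U(t_0)\|_{H^1}\le\eta\quad\text{for all }t\in[t_0,t_0+\tau].
\]
The next lemma is the only place where the lower bound on $\sigma$ enters. Its two-point coupling is taken from the analysis of perturbed gradient descent in~\cite{JGNKJ17}. We combine it with a Dirichlet quotient, as in~\cite{AN67}.

\begin{lemma}\label{lemesc}
Conditionally on a $K$-bounded and $K$-unstable value of $U(t_0)$, the solution rests at $t_0$ with probability at most $\exp(-\tau/(4K))$.
\end{lemma}

\begin{proof}
Let $Q$ and $\mathcal H$ belong to $U(t_0)$. Choose $W_0$ with $\|W_0\|_{H^3}=1$ and $Q(W_0)<-1/K$. By~\eqref{ell} we have $c_0\le\|W_0\|\le1$. Let $n$ be the first kick time after $t_0$. The Cameron-Martin space of the noise is $H^3$. Hence $\xi_n=\zeta W_0+\xi'$, where $\zeta$ is standard normal and independent of $\xi'$.

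We fix $\xi'$ and all later kicks. Suppose that two values $\zeta_1\ne\zeta_2$ both give solutions that rest at $t_0$. Their difference $W$ starts from $W(n)=\sigma(\zeta_1-\zeta_2)W_0$ and has no further jumps. Both solutions stay $\eta$-close to $U(t_0)$ in $H^1$, and $\eps\le\eta$. So Lemma~\ref{lembd} gives
\[
\partial_tW=-\mathcal HW+f,\qquad\|f\|\le C\eta\|W\|_{H^2},\qquad t\in[n,t_0+\tau].
\]
Let $\Lambda=Q(W)/\|W\|^2$ and $Z=(\mathcal H-\Lambda)W/\|W\|$. As long as $W\ne0$ and $\Lambda\le0$, estimate~\eqref{ell} gives $|\Lambda|\le C$ and $\|f\|\le C\eta(1+\|Z\|)\|W\|$. Therefore
\begin{align*}
\frac{d\Lambda}{dt}&=-2\|Z\|^2+\frac{2(Z,f)}{\|W\|}\le-\|Z\|^2+C\eta^2,\\
\frac d{dt}\log\|W\|&\ge-\Lambda-C\eta(1+\|Z\|).
\end{align*}
Since $\Lambda(n)<-1/K$ and $\eta^2\tau\to0$, the first line gives $\Lambda\le-3/(4K)$ and $\int\|Z\|^2dt\le C$. The second line then gives $\|W(t)\|\ge\frac12\mathrm e^{(t-n)/(2K)}\|W(n)\|$. By continuity these bounds hold up to $t_0+\tau$.

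Since $\|W\|\le2\eta$, we conclude that $|\zeta_1-\zeta_2|\le C\sigma^{-1}\mathrm e^{-\tau/(2K)}\le\mathrm e^{-\tau/(4K)}$. The density of $\zeta$ is less than one, which proves the claim.
\end{proof}

\begin{lemma}\label{lemrest}
Suppose that $\Omega_\eps$ occurs, $t_0+\tau\le L^3$, the state $U(t_0)$ is $K$-bounded, and $\int_{t_0}^{t_0+\tau}\|\cX(U)\|\,dt\le\eps^{2/11}$. Then the solution rests at $t_0$.
\end{lemma}

\begin{proof}
On $[t_0,t_0+\tau]$ the function $V=U-U(t_0)$ satisfies $\|V\|\le\eps^{2/11}+(\tau+1)\eps^3\le2\eps^{2/11}$. As long as $\|V\|_{H^1}\le1$, Lemma~\ref{lembd} gives
\[
\|\partial_tV-\operatorname{diag}(1+i\eps\alpha,a)V_{xx}\|\le C\|V\|_{H^1}+C\eps^{1/2}.
\]
We test with $-V_{xx}$ and use $\|V_x\|^2\le\|V\|\|V_{xx}\|$. This yields $\frac d{dt}\|V_x\|^2+\|V_x\|^2\le C\eps^{4/11}$ between the kicks. Each kick adds at most $C\eps^3$. Hence $\|V\|_{H^1}\le C\eps^{2/11}\le\eta$.
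\end{proof}

Let $\cB_K^\eps$ be the set of times $T$ at which the state is both $K$-bounded and $K$-unstable.

\begin{corollary}\label{corbad}
Almost surely, $|\cB_K^\eps\cap[0,T_0]|\to0$ for all $K$ and $T_0$.
\end{corollary}

\begin{proof}
It suffices to consider $T_0\in\N$. Consider first those times in $\cB_K^\eps\cap[0,T_0]$ at which the solution rests. By Lemma~\ref{lemesc} and Fubini's theorem their expected measure is at most $T_0\mathrm e^{-\tau/(4K)}$. This is summable in $L$, so their measure tends to zero almost surely. On $\Omega_\eps$ we bound the measure of the remaining times by Lemmas~\ref{lemglob} and~\ref{lemrest} and Chebyshev's inequality. It is at most
\[
\eps^{-2/11}\,\tau\int_0^{T_0+1}(\eps y)^{1/2}dT\le C\eps^{1/5-2/11}\to0 .\qedhere
\]
\end{proof}

\section{Persistence of strictly stable states}\label{secpers}

If $A$ has no zeros, we set $\rho_\eps=|A|$, $k_\eps=\Im(A_x/A)=J/\rho_\eps^2$ and $u_\eps=(\rho_\eps,k_\eps,B)$. We call a state \emph{$K$-regular} if it is $K$-bounded, $A$ has no zeros, and
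\begin{equation}\label{margin}
g\rho_\eps^2-2k_\eps^2\ge1/K\quad\text{on }\T_L .
\end{equation}
In this section we show that regularity persists for a macroscopic time.

\begin{lemma}\label{lemspace}
A $K$-regular state satisfies $\|\partial_x\rho_\eps\|^2+\|\partial_x^2\rho_\eps\|^2\le C\eps$ and $\|u_\eps\|_{H^1(\T)}\le C$.
\end{lemma}

\begin{proof}
We drop the index $\eps$. By Lemma~\ref{lembd} and~\eqref{margin}, $\rho$ is bounded above and below. We multiply the identity
\begin{equation}\label{ReF}
\Re(F/A)=\rho_{xx}/\rho+1+\gamma_rm-g\rho^2-J^2\rho^{-4}
\end{equation}
by $\rho_{xx}$ and integrate by parts. This gives
\[
\int\frac{\rho_{xx}^2+2(g\rho^2-2k^2)\rho_x^2}\rho\,dx=\int\Big(\Re(F/A)\rho_{xx}+(\gamma_rm_x-2JJ_x\rho^{-4})\rho_x\Big)dx .
\]
The first claim follows from~\eqref{margin} and Lemma~\ref{lembd}. The second follows because $k$ and $B$ are smooth functions of $(\rho,J,m)$.
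\end{proof}

\begin{lemma}\label{lemtime}
Between the kicks, and as long as the state is $K$-regular, we have
\[
\frac{dy}{dT}+c_0\|\partial_Tu_\eps\|_{L^2(\T)}^2\le C .
\]
\end{lemma}

\begin{proof}
The derivative $W=(w,\chi)=\partial_tU$ solves the linearized equation
\[
\partial_tW=-\mathcal HW+\eps\big(i\alpha w_{xx}+i(\gamma_iB-\beta|A|^2)w+i(\gamma_i\chi_x-2\beta p)A,\ c\chi_x+2dp\big).
\]
The first two terms in the bracket are skew-symmetric, and $\|W\|^2\le C\eps$. Hence
\begin{equation}\label{dW}
\frac12\frac d{dt}\|W\|^2\le-Q(W)+C\eps^{3/2}(\|p\|+\|\chi_x\|).
\end{equation}
We write $w=Av$ and $v=r+i\varphi$, and set $S=\|v_x\|^2+\|r\|^2+\|\chi_x\|^2$. By~\eqref{margin} the quadratic form $\varphi_x^2+4k_\eps r\varphi_x+2g\rho_\eps^2r^2$ is uniformly positive definite. So the first integral in~\eqref{Qpol} is at least $c_0S$.

For the second integral we use that $F/A=(v-i\eps\omega)/(1+i\eps\alpha)$ by~\eqref{sys}. It follows that
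\[
|\Re(\bar AF)|\le C(|r|+\eps|v|+\eps^2),\qquad|\Im(\bar AF)|\le C(|v|+\eps).
\]
The point is that the leading terms contain the damped variable $r$. By Young's inequality the modulus of the second integral is at most $\frac{c_0}4\|r\|^2+C\int(|v|^4+\eps^2|v|^2)dx$. We have $\|v\|^2\le C\eps$ and $\sup|v|^2\le\eps\|v\|^2+2\|v\|\|v_x\|$. Therefore
\[
\int(|v|^4+\eps^2|v|^2)\,dx\le C\eps^3+C\eps^{3/2}\|v_x\| .
\]
Inserting these bounds into~\eqref{dW} yields $\frac d{dt}\|W\|^2+c_0S\le C\eps^3$. We divide by $\eps^3$ and use $\partial_tu_\eps=(\rho_\eps r,\varphi_x,\chi_x)$.
\end{proof}

\begin{corollary}\label{corpers}
For every $K$ there are $K'$ and $\delta_K\in(0,1]$ such that the following holds on $\Omega_\eps$. If the state is $K$-regular at a time $T_1\le L-1$, then it is $K'$-regular on $I=[T_1,T_1+\delta_K]$. On $I$ the function $u_\eps$ is the sum of a function bounded in $H^1(I,L^2(\T))$ and of jumps of total size $\mathcal O(\eps)$ in $L^\infty$. Moreover,
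\begin{equation}\label{hold}
\sup_X|u_\eps(T)-u_\eps(T')|\le C\big(|T-T'|^{1/4}+\eps^{1/2}\big),\qquad T,T'\in I .
\end{equation}
\end{corollary}

\begin{proof}
At $T_1$ we have $\E\le K$ and $y\le C_K$. By Lemma~\ref{lemen} we can choose $K'\ge4K$ such that $\E\le K+1$ and $y\le C_K+1$ imply $\E+\D\le K'/2$.

Consider the part of $[T_1,T_1+1]$ before $K'$-regularity first fails. There a kick changes $\E$, $u_\eps$ and $\|\cX(U)\|$ by $\mathcal O(\eps^3)$, and so $y$ by $\mathcal O(\eps^{5/2})$. There are $\mathcal O(\eps^{-2})$ kicks. By~\eqref{enineq} and Lemma~\ref{lemtime}, $\E$ and $y$ grow by at most $C(T-T_1)+C\eps^{1/2}$, and $u_\eps$ has the stated decomposition. Interpolation with the $H^1(\T)$-bound of Lemma~\ref{lemspace} gives~\eqref{hold}.

For $T-T_1\le\delta_K$ with $\delta_K$ small, it follows that $\E+\D\le K'/2$ and $g\rho_\eps^2-2k_\eps^2\ge2/K'$. Neither one kick nor the continuous evolution in $H^2$ can pass from these bounds directly to a failure of $K'$-regularity. Hence no failure occurs on $I$.
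\end{proof}

\section{The final estimates}\label{secfin}

\subsection{Proof of Theorem~\ref{main}}

We fix a realization for which Corollary~\ref{corbad} holds and $\Omega_\eps$ occurs for all small $\eps$. On bounded time intervals the kicks contribute $\mathcal O(\eps)$ to all balance laws below, and we do not mention them again.

\emph{Choice of the subsequence.} We make four diagonal extractions.

First, we arrange that the measures in Corollary~\ref{corbad} are summable. Then almost every $T$ lies in only finitely many $\cB_K^\eps$, for each $K$.

Second, let $\theta\in C^1(\T)$. By~\eqref{sys},~\eqref{locen} and Lemmas~\ref{lemen} and~\ref{lemglob}, the $T$-derivatives of $\av{\theta e}$ and $\av{\theta B}$ are bounded by $C(1+\D)$ on $[0,T_0]$. By Helly's theorem we may assume that $e$ and $B$ converge weakly, as measures on $\T$, for every $T$.

Third, let $\cR_K^\eps$ be the set of $T\le L-1$ at which the state is $K$-regular. We may assume that $\cR_K^\eps$ converges to a set $\cR_K$ in the sense of Kuratowski. That is, every point of $\cR_K$ is a limit of points $T_\eps\in\cR_K^\eps$, and every limit of such points along a subsequence lies in $\cR_K$. We define
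\[
\cR=\bigcup_{K\in\N}\ \bigcup_{T\in\cR_K}(T,T+\delta_K).
\]
On a compact subset of $\cR$ the bounds of Corollary~\ref{corpers} then hold for all small $\eps$.

Fourth, by Lemma~\ref{lemspace},~\eqref{hold} and the Arzel\`a-Ascoli theorem we may assume that $u_\eps\to(\rho,k,b)$ locally uniformly on $\T\times\cR$.

\emph{Proof of (ii).} By Lemma~\ref{lemspace} and Corollary~\ref{corpers} the limit has the regularity of a strong solution, and $g\rho^2>2k^2$. Lemma~\ref{lemspace} and~\eqref{ReF} show that $\rho^2=1+\gamma_rb-k^2$. The same lemma gives $\sup|\partial_x\rho_\eps|\le C\eps^{1/2}$, so that $\Delta[k,b]\to0$. By~\eqref{sys} we have
\begin{equation}\label{bal}
\partial_Tk_\eps=\partial_X\big(\rho_\eps^{-2}J_X+\omega+\alpha\Re(F/A)\big),\qquad\partial_TB=a\,m_{XX}+q_X .
\end{equation}
Here $J_X$ converges weakly, $F\to0$ in $L^2(\T)$, and $\omega\to-\alpha k^2-\beta\rho^2+\gamma_ib$. In the limit we obtain~\eqref{wme}.

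\emph{Proof of (i).} Let $\cG$ be the set of times $T>0$ that lie in only finitely many $\cB_K^\eps$ for each $K$ and satisfy $\liminf\D(T)<\infty$. It has full measure by Fatou's lemma. For $T\in\cG$, Corollary~\ref{corprof} applies to every subsequence along which $\D(T)$ is bounded. We call the resulting limits the \emph{profiles} at time $T$.

By the second extraction, all profiles at time $T$ have the same $b$ and the same $e_*(k,b)$. By~\eqref{estar} they have the same $\rho$, and hence the same $|k|$. We use them to define $(k,b)$ on $\cG\setminus\cR$, with $k\ge0$, and set $(k,b)=0$ on the remaining null set. Then $\mathbf 1_{\{\D\le K\}}\Delta^\pm[k,b]\to0$ on $\cG$ for every $K$. The set $\{T\le T_0:\D>K\}$ has measure at most $C/K$, so $\Delta^\pm[k,b]\to0$ in measure. Since $\E$ is bounded, $B$ and $|A|^2$ converge in $L^1(\T\times(0,T_0))$. So we can pass to the limit in the second equation of~\eqref{bal}.

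\emph{Proof of (iv).} Let $T\in\cG$ and suppose that $(k,b)(\cdot,T)$ takes values in $\K^\circ$. Along a subsequence that converges to a profile, the state is $K$-regular for some $K$. Hence $T\in\cR_K$ and $(T,T+\delta_K)\subset\cR$. So $T$ lies in $\cR$ or is one of the countably many left endpoints of its components.

\emph{Proof of (iii).} Let $I\subset\cR$ be a compact interval. We integrate~\eqref{enid} over $I$. All terms except the one with $\D$ converge to their counterparts for $(k,b)$. We compare the result with the identity obtained by testing~\eqref{wme} with~\eqref{grad}, and find
\[
\lim_{\eps\to0}\int_I\D\,dT=\int_I\big\langle2\rho^{-2}\big(\partial_X(k\rho^2)\big)^2+as\big(\partial_X(b-\kappa\rho^2)\big)^2\big\rangle\,dT .
\]
Suppose that on an interval $(T_1,T_2)\subset\cR$ with $T_2<\infty$ the solution is bounded in $H^1(\T)$ and stays in a compact subset of $\K^\circ$. For $I\subset(T_1,T_2)$ the right-hand side is then at most $C|I|$, with $C$ independent of $I$. So there is one $K$ such that every nondegenerate such $I$ meets $\cR_K^\eps$ for all small $\eps$, and hence meets $\cR_K$. Taking $I\subset(T_2-\delta_K,T_2)$ shows that $T_2\in\cR$. \qed

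\subsection{Proof of Theorem~\ref{sub}}

Now $g=1$, $m=B$ and $\rho^2=1-k^2$. We show that the limiting energy density obeys a maximum principle, whether or not phase slips occur.

\emph{The limiting inequality.} Let
\[
e_A=|A_x|^2+\tfrac12(1-|A|^2)^2,\qquad P=|A_x|^2-\tfrac12(1-|A|^2)^2 .
\]
Then $P_x=2\Re(\bar A_xF)$, and the computation behind~\eqref{locen} gives
\begin{equation}\label{eA}
\partial_Te_A\le P_{XX}+2(\alpha-\beta)J(|A|^2)_X+2\gamma_iJB_X+2\alpha\,\partial_X\Re(i\bar A_xF).
\end{equation}
We pass to the limit on $\T\times(0,T_0)$. The last term disappears, since $\av{|A_x||F|}\le C\eps\D^{1/2}$. By~(i) and the bound on $\E$, the functions $e_A$ and $P$ converge in $L^1$ to
\[
\bar e=k^2-\tfrac12k^4,\qquad\bar P=k^2-\tfrac32k^4 .
\]
On the Eckhaus band we have $\bar P=G(\bar e)$, where $G:[0,5/18]\to[0,1/6]$ is strictly increasing with Lipschitz constant one. We also have $\bar P=\Pi(k-k^3)$, where $\Pi$ is even with derivative $2k$. Evaluating this on profiles gives $\|\bar P_X\|_{L^2(\T)}^2\le C\liminf\D$. So $\bar P\in L^2(0,T_0;H^1(\T))$.

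On the band we write $\rho^2=N(k-k^3)$ and extend the continuous function $N$ by a constant. Then $Y(J)=JN(J)-\int_0^JN$ is bounded. For smooth $\theta$ we have
\[
\av{\theta J(|A|^2)_X}=-\av{\theta_XY(J)}-\av{(|A|^2-N(J))(\theta J)_X}.
\]
The last term is bounded by $C\nu^{1/2}(1+\D)^{1/2}$, where $\nu=\av{(|A|^2-N(J))^2|A|^2}$. By~(i), $\nu\to0$ in measure, and $\nu\le C(1+\D^{1/2}+\eps^2\D)$ by~\eqref{six}. Hence $\int\nu\,dT\to0$, and this term disappears too.

Next, $\av{|J|}\le C$ and $\av{|J_X|}\le C\D^{1/2}$ give $\av{J^2}\le C(1+\D)^{1/2}$. Together with~(i) this shows that $(|J|-1)_+\to0$ in $L^2(\T\times(0,T_0))$. Since $B_X$ is bounded in this space, $|JB_X|\le|B_X|+o(1)$ in $L^1$.

Along a further subsequence, let $\bar Y$ be the weak-$*$ limit of $2(\alpha-\beta)Y(J)$ and let $f$ be the weak $L^2$-limit of $2|\gamma_iB_X|$. We arrive at
\begin{equation}\label{subsol}
\partial_T\bar e\le\bar P_{XX}+\bar Y_X+f .
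\end{equation}
By~\eqref{subdata}, this remains true across $T=0$ if we extend $\bar e$ by $e_0$ and the right-hand side by zero.

\emph{The maximum principle.} Let $\ell\ge G(e_0)$ and $z=(\bar P-\ell)_+$. For each profile, $z$ is a Lipschitz function of its current $J_\infty\in H^1(\T)$, so $\av{z_XY(J_\infty)}=0$. As in the proof of~(i), it follows that $\av{z_XY(J)}\to0$ in measure. By dominated convergence, $\av{z_X\bar Y}=0$ for almost every $T$.

The function $\Gamma(\bar e)=\int_0^{\bar e}(G-\ell)_+$ is convex and satisfies $\Gamma'(\bar e)=z$, $\Gamma(\bar e)\ge z^2/2$ and $\Gamma(e_0)=0$. Following~\cite{AL83}, we average~\eqref{subsol} over $(T-h,T)$, test with $z(T)\ge0$, and use
\[
\Gamma(\bar e(T))-\Gamma(\bar e(T-h))\le z(T)\big(\bar e(T)-\bar e(T-h)\big).
\]
Letting $h\to0$ gives
\[
\operatorname*{ess\,sup}_{T\le T_0}\av{z^2}+\int_0^{T_0}\av{z_X^2}\,dT\le3\int_0^{T_0}\av{fz}\,dT .
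\]
If $\gamma_i=0$, then $f=0$, and we get $\bar P\le G(e_0)<1/6$ for almost all times.

In general, let $T_0\le1$. Then the left-hand side is at least $c_0\|z\|_{L^6}^2$, with the norm taken in space and time. For $\lambda(\ell)=|\{\bar P>\ell\}|\le T_0$ H\"older's inequality gives $\|z\|_{L^6}\le C\lambda(\ell)^{1/3}$. Hence
\[
\lambda(\ell')\le C(\ell'-\ell)^{-6}\lambda(\ell)^2,\qquad\ell'>\ell\ge G(e_0).
\]
By Stampacchia's lemma~\cite[Lemma~II.B.1]{KS80}, a nonincreasing function with this property vanishes at $G(e_0)+CT_0^{1/6}$. So $3k^2$ is bounded away from $1$ on $\T\times(0,T_0)$, up to a null set of times. This holds for small $T_0$, and for every $T_0$ if $\gamma_i=0$.

\emph{Conclusion.} By~(iv), $\cR$ is dense in $(0,T_0)$. On $\cR$ the WMEs read
\[
k_T=\Theta(k)_{XX}+2(\beta-\alpha)kk_X+\gamma_ib_X,\qquad b_T=ab_{XX}+cb_X-2dkk_X,
\]
with $\Theta'(k)=(1-3k^2)/(1-k^2)$. We test them with $\Theta(k)_T$ and $b_T$. As long as $3k^2$ is bounded away from $1$, this shows that $\av{\Theta(k)_X^2+ab_X^2}$ grows at most exponentially. Also, $\av b$ is constant. By~(iii), a component of $\cR$ can therefore end only at a time at which $\limsup\max_X3k^2=1$. All claims follow. \qed

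\subsection{Proof of Theorem~\ref{late}}

By~\eqref{enid} the limit $E(T)=\lim_{\eps\to0}\E(T)$ is nonincreasing and nonnegative. On $\cG$ it equals $\av{e_*(k,b)}$. Let $\delta>0$ and $T_j\to\infty$. Fatou's lemma gives
\[
\int_{T_j}^{T_j+\delta}\liminf_{\eps\to0}\D\,dT\le E(T_j)-E(T_j+\delta)\to0 .
\]
So there are $T_j'\in\cG\cap[T_j,T_j+\delta]$ with $\liminf_\eps\D(T_j')\to0$. We take profiles at $T_j'$ along subsequences that realize the lower limit. By Lemma~\ref{lembd} they are uniformly bounded, and the $X$-derivatives of their images under~\eqref{inj} tend to zero in $L^2(\T)$. The inverse of~\eqref{inj} is uniformly continuous on the image of a compact set, so the oscillation of the profiles tends to zero. Every accumulation point is thus a constant $(k_\infty,\bar b)\in\K$ with $e_*(k_\infty,\bar b)=E_\infty$. In particular, $E_\infty\le e_{mar}$.

Let $E_\infty<e_{mar}$. On $\K$ the function $e_*$ is strictly increasing in $|k|$. So $(k_\infty,\bar b)\in\K^\circ$, and $|k_\infty|$ is determined by $E_\infty$ and $\bar b$. Hence $T_j'\in\cR_K$ for large $j$, where $K$ depends neither on $\delta$ nor on the sequence $T_j$. Choosing $\delta=\delta_K/2$, we see that every sufficiently late interval of length $\delta_K/2$ meets $\cR_K$. By the definition of $\cR$, all sufficiently large times lie in $\cR$. \qed

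\end{document}
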